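# On the Hilbert lemniscate theorem for convex bodies in $\mathbb C^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb C^N$, $N\ge2$, be a smooth strictly linearly convex body. We prove that $K$ can be approximated from the outside, with error $O(1/n)$, by the full sublevel set of exactly $N$ polynomials of degree at most $n$ with no common zero at infinity. This order cannot be improved.

## 1. Introduction and main results

Let $K\subset\mathbb C^N$ be a polynomially convex compact set with continuous Green function
$$V(z)=V_K(z):=\sup\Big\{\frac{\log|p(z)|}{\deg p}:\ \deg p\ge1,\ \max_K|p|\le1\Big\},$$
and let $U_s:=\{z:V(z)<s\}$.

A polynomial map $F=(p_1,\dots,p_N)$ is *regular of degree* $\nu\ge1$ if all $p_j$ have degree $\nu$ and their leading homogeneous parts vanish simultaneously only at $0$. Put $|F|:=\max_j|p_j|$. The *lemniscate* of $F$ is
$$\Lambda(F):=\{z:|F(z)|\le1\},$$
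with all its components included. Denote by $s_n(K)$ the infimum of those $s>0$ for which some regular $F$ of degree at most $n$ satisfies
$$K\subset\Lambda(F)\subset U_s.\tag{1.1}$$

For $N=1$, Hilbert's lemniscate theorem says that $s_n(K)\to0$. For a finite system of continua, a result of Siciak [16] gives $s_n(K)=O(n^{-1}\log n)$. Andrievskii [2] improved this to $O(n^{-1}(\log\log n)^2)$, and to $O(1/n)$ for systems of quasidisks.

For $N\ge2$ the zeros of $F$ can no longer be prescribed, and the main difficulty is to exclude unwanted components of $\Lambda(F)$. Bishop [5] approximated $K$ by a union of *some* components of a set defined by $N$ polynomials. Nivoche [15] showed that these components can be made to contain almost all zeros of $F$, and refined this for balanced sets. Bloom, Levenberg and Lyubarskii [6] asked when the full sublevel set can be used, and proved that it can for circled sets in $\mathbb C^2$. The question matters because the Green function of the full set is explicit [10, Theorem 5.3.1]:
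$$V_{\Lambda(F)}=\nu^{-1}\log^+|F|.\tag{1.2}$$

We answer it, with the exact rate and in every dimension, for smooth convex bodies without any symmetry. We call $K$ a *smooth strictly linearly convex body* if it is the closure of a bounded domain with $C^\infty$ boundary and, for each $z\in\partial K$, the complex tangent hyperplane at $z$ meets $K$ only at $z$, while a defining function restricted to this hyperplane has a nondegenerate minimum there. Every smooth convex body of positive curvature has this property.

**Theorem 1.** *If $K\subset\mathbb C^N$, $N\ge2$, is a smooth strictly linearly convex body, then*
$$\frac{c_1}{n}\le s_n(K)\le\frac{c_2}{n},\qquad n\in\mathbb N,\tag{1.3}$$
*with positive constants depending only on $K$.*

Near $K$ the function $V$ is comparable to the distance from $K$, so (1.3) is also the rate in the Hausdorff metric. The upper bound comes from the following result.

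**Theorem 2.** *For $K$ as in Theorem 1 there exist $A\in\mathbb N$ and $c_3>0$ such that, for every sufficiently large multiple $n$ of $A$, some regular map $F_n$ of degree $n$ satisfies*
$$c_3e^{nV(z)}\le|F_n(z)|\le e^{nV(z)},\qquad z\in\mathbb C^N\setminus\operatorname{int}K.\tag{1.4}$$
*In particular, all $n^N$ zeros of $F_n$ lie in $K$.*

Composing $F_n$ with a fixed regular map $G$ gives the upper bound in (1.3) for $G^{-1}(K)$ as well. Such a set may have many components.

In the plane, lemniscates are used to approximate sets by Julia sets (see [4], [13]). Theorem 2 has a consequence of the same kind.

**Corollary.** *For the same $K$ and $n$ there is a regular map of degree $n$ whose filled Julia set, i.e., the set of points with bounded orbit, contains $K$ and is contained in $U_{c_4/n}$, where $c_4=c_4(K)$.*

To prove Theorem 2, we first construct analogues of the Faber polynomials, each concentrated along one of Lempert's extremal discs. From them we build $N-1$ polynomials whose common zero set outside $K$ is a curve of bounded geometry. On this curve we find a holomorphic section of the correct size with no zeros. The last polynomial approximates that section. The method uses both smoothness and strict convexity, and it gives no rate for general compact sets.

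Below, $c,C$ are positive constants. They may depend on $K$ and on previously fixed parameters, but never on the large integer $m$, the index $\beta$, or the point considered. We write $a\preceq b$ for $a\le Cb$, and $a\asymp b$ if also $b\preceq a$. A function is $O(m^{-\infty})$ if it and each of its derivatives decrease faster than every power of $m$. The open unit disc is denoted by $\mathbb D$, and $\langle z,w\rangle:=\sum z_jw_j$.

## 2. Construction of auxiliary polynomials

Assume that $0\in\operatorname{int}K$, and put
$$X:=\mathbb P^N\setminus\operatorname{int}K,\qquad D':=\{w:\langle z,w\rangle\ne1\text{ for all }z\in K\}.$$
We use the following results of Lempert [11], [12], with the behaviour at infinity supplied by Burns, Levenberg and Ma'u [7, Sections 2–4].

**(L1)** $D'$ is a domain, and $V(z)-\frac12\log(1+|z|^2)$ is $C^\infty$ on $X$.

**(L2)** There is a smooth fibration $\pi:X\to\mathbb P^{N-1}$ by closed discs. The fibre over $\beta$ is the image of an embedding $f_\beta(t)=[t:a_\beta(t)]$ of $\overline{\mathbb D}$, and $V(f_\beta(t))=-\log|t|$.

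**(L3)** There are maps $b_\beta$ with $\langle a_\beta,b_\beta\rangle\equiv1$ such that $tb_\beta(t)\in D'$ for $|t|<1$. For $|t|=1$, the set $\{z:\langle z,tb_\beta(t)\rangle=1\}$ is the complex tangent hyperplane at $f_\beta(t)\in\partial K$. The maps $a_\beta,b_\beta$ are holomorphic in $\mathbb D$. Taken with all rotations of the parameter, they form a compact family in $C^\infty(\overline{\mathbb D},\mathbb C^N)$.

Here $tb_\beta(t)$ is a Kobayashi geodesic of $D'$ and $f_\beta$ is its Kelvin transform.

For $Z=(z_0,z)\in\mathbb C^{N+1}$ let $\mathcal N(Z):=|z_0|e^{V(z/z_0)}$, extended by continuity. We identify a polynomial $p$ of degree at most $n$ with a homogeneous form of degree $n$, i.e., with a section of $\mathcal O(n)$. Its pointwise norm is
$$\|p\|:=|p(Z)|/\mathcal N(Z)^n=|p(z)|e^{-nV(z)}.$$
Let $d$ be the chordal distance on $\mathbb P^{N-1}$.

**Lemma 1.** *If $Z=(t,y)$, $|t|\le1$ and $\langle y,b_\beta(t)\rangle=1$, then $[Z]\in X$ and*
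$$\log\mathcal N(Z)\ge c\,d(\pi[Z],\beta)^2.\tag{2.1}$$
*Moreover, $\mathcal N(Z)=1$ only if $y=a_\beta(t)$.*

**Proof.** The inclusion follows from (L3). For $|t|=1$, (2.1) follows from strict linear convexity, since $\pi$ is Lipschitz and $dV\ne0$ on $\partial K$.

Let $0<|t|<1$ and $\gamma=\pi[Z]$. We use Lempert's left inverse. For $w\in D'$ the function $s-\langle a_\gamma(s),w\rangle$ has no zero with $|s|=1$. Deforming $w$ to $0$, we see that it has exactly one zero $s(w)\in\mathbb D$. This zero is holomorphic in $w$, and $s(0)=0$.

By the case $|t|=1$, the subharmonic function $\log|s(\tau b_\beta(\tau))/\tau|$ has upper limits at most $-c\,d(\gamma,\beta)^2$ on the unit circle. Its value at $\tau=t$ is $-\log\mathcal N(Z)$. This proves (2.1), and the case $t=0$ follows by continuity.

If $\mathcal N(Z)=1$, then $Z=\mu(s,a_\beta(s))$ with $|\mu|=1$, so $s=\langle a_\beta(s),tb_\beta(t)\rangle$. Hence $s=t$, by uniqueness of the zero if $|t|<1$ and by strict linear convexity if $|t|=1$. Then $\langle y,b_\beta(t)\rangle=1$ gives $\mu=1$. $\square$

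Holomorphic vector bundles over the closed disc are trivial. By compactness we can therefore choose holomorphic $N\times(N-1)$ matrices $E_\beta(t)$, bounded in $C^\infty(\overline{\mathbb D})$, whose columns are annihilated by $b_\beta(t)$ and for which $|\det(a_\beta,E_\beta)|\ge c$.

We have $\mathcal N(t,a_\beta(t))=1$. By Lemma 1, at these points $\partial\log\mathcal N$ annihilates $(1,a_\beta')$ and the columns of $(0,E_\beta)$. By homogeneity it does not annihilate $(t,a_\beta)$. These $N+1$ vectors are thus independent, that is,
$$|1+t\langle a_\beta,b_\beta'\rangle|=|1-t\langle a_\beta',b_\beta\rangle|\ge c.\tag{2.2}$$
Consequently $(t,\zeta)\mapsto[t:a_\beta(t)+E_\beta(t)\zeta]$ is a coordinate system near the fibre. In these coordinates $d(\pi,\beta)\asymp|\zeta|$ and $\log\mathcal N(t,a_\beta+E_\beta\zeta)\asymp|\zeta|^2$.

Let $a^m_\beta,E^m_\beta$ be the Taylor polynomials of $a_\beta,E_\beta$ of degree $\lfloor\sqrt m\rfloor$. For $|t|<1+4m^{-1/2}$ and $|\xi|<\varepsilon_0\sqrt m$, with a small fixed $\varepsilon_0$, put
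$$\Psi_\beta(t,\xi):=\big(t,\ a^m_\beta(t)+m^{-1/2}E^m_\beta(t)\xi\big),\qquad \varphi_\beta:=m\log\mathcal N\circ\Psi_\beta.$$
In the definition of $\varphi_\beta$ we use a smooth extension of $V|_X$ across $\partial K$. We call $(t,\xi)$ the *chart $\beta$*, and represent a form $p$ in it by $p\circ\Psi_\beta$. Let
$$\rho_\beta(x):=\sqrt m\,d(\pi x,\beta),\qquad x\in X.$$

**Lemma 2.** *For large $m$ the following holds.*

(a) *On the part of the chart $\beta$ that lies in $X$,*
$$c|\xi|^2-O(m^{-\infty})\le\varphi_\beta\le C|\xi|^2+O(m^{-\infty}),\qquad 1+\rho_\beta\asymp1+|\xi|.\tag{2.3}$$
*This part is given by $V=\varphi_\beta/m-\log|t|\ge0$, and it covers $\{\rho_\beta\le m^{1/6}\}$. The derivatives of $\varphi_\beta$, and of $\sqrt m(\pi-\beta)$ in local coordinates on the base, are polynomially bounded in $|\xi|$.*

(b) *Where $\rho_\beta,\rho_\gamma\le m^{1/6}$, write $\Psi_\gamma(t',\xi')=\lambda\Psi_\beta(t,\xi)$. Then $m\log|\lambda|=\varphi_\gamma-\varphi_\beta$ and $\partial t'/\partial\xi=O(m^{-1/2})$. The derivatives of positive order of $t'$, $\xi'$ and $m\log\lambda$ are polynomially bounded in $\rho_\beta+\rho_\gamma$.*

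**Proof.** The Taylor coefficients of $a_\beta,E_\beta$ decrease faster than every power. So truncation changes these maps by $O(m^{-\infty})$ on $\overline{\mathbb D}$, and the truncated maps have bounded derivatives for $|t|<1+4m^{-1/2}$.

Use the unscaled variable $\zeta=\xi/\sqrt m$, and extend $\pi$ smoothly across $\partial K$. At $\zeta=0$, the functions $\log\mathcal N$, $\nabla_\zeta\log\mathcal N$ and $\pi-\beta$ are $O(m^{-\infty})$ on $\overline{\mathbb D}$. By Taylor's formula they remain so on the larger disc. Expansion in $\zeta$ now gives (2.3) and the derivative bounds in (a).

Extend the chart smoothly to a fixed larger disc. A point with $\rho_\beta\le m^{1/6}$ is within $O(m^{-1/3})$ of the fibre, so $\log|t|\le\varphi_\beta/m=O(m^{-2/3})$ there. Hence it belongs to the original chart.

In unscaled variables the transition maps have bounded derivatives. Since the fibres depend smoothly on the base point, $\zeta'$ and its $t$-derivatives are $O(d(\beta,\gamma))+O(m^{-\infty})$ along $\zeta=0$. Rescaling gives the claims about $t'$ and $\xi'$. The formula for $|\lambda|$ follows from homogeneity. The bounds for $\log\lambda$ then follow from the Cauchy–Riemann equations. $\square$

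Let $b^m(t)$ be the first row of $(a^m_\beta,E^m_\beta)^{-1}$, and let $S^m(t)$ consist of the other rows. Put
$$\Theta(\lambda):=\lambda-\langle z,b^m(z_0/\lambda)\rangle.$$
For a polynomial $Q(t,\xi)$ define, integrating over a large circle,
$$\Phi_{\beta,n}[Q](Z):=\frac1{2\pi i}\oint\lambda^n\,Q\Big(\frac{z_0}\lambda,\ \sqrt m\,S^m\Big(\frac{z_0}\lambda\Big)\frac z\lambda\Big)\frac{\Theta'(\lambda)}{\Theta(\lambda)}\,d\lambda.$$
The integrand is $\lambda^{n-1}$ times a function of $Z/\lambda$ that is holomorphic near $0$. Thus $\Phi_{\beta,n}[Q]$ is a homogeneous form of degree $n$. For $N=1$ and $Q=1$, without the truncation, this is the usual Faber polynomial.

For a form $p$, let $|p|_k(x)$ be the largest modulus at $x$ of a derivative of $p\circ\Psi_\gamma$ of order at most $k$, over all $\gamma$ with $\rho_\gamma(x)\le3$.

**Lemma 3.** *Fix $Q$, $R>0$ and $A,k,l\in\mathbb N$, and let $\Phi=\Phi_{\beta,Am}[Q]$. Then*
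$$\Phi\circ\Psi_\beta=Q+O(m^{-\infty})\ \text{ on }\{\rho_\beta\le R\},\qquad |\Phi|_k\preceq(1+\rho_\beta)^{-l}\ \text{ on }X.\tag{2.4}$$

**Proof.** Let $[Z]\in X$ and $\mathcal N(Z)=1$. Then $|z_0|\le1$, so $\Theta$ is holomorphic for $|\lambda|\ge1-3m^{-1/2}$.

By Lemma 1, on the compact set $\{\mathcal N\le1\}$ the function $1-\langle y,b_\beta(t)\rangle$ vanishes only on the curve $(t,a_\beta(t))$. Hence $|\Theta|\ge c$ unless $Z/\lambda$ is close to that curve. Since $f_\beta$ is an embedding, such $\lambda$ lie in one small disc. There $\Theta'$ is nearly constant and, by (2.2), bounded away from zero, so $\Theta$ is bi-Lipschitz.

It follows that $\Theta$ has at most one zero in the region. Moreover, $|\Theta|\ge cm^{-1/2}$ on at least one of the circles $|\lambda|=1-m^{-1/2}$ and $|\lambda|=1-3m^{-1/2}$. Move the contour to that circle. The integral over it, and each of its $Z$-derivatives, is $O(m^Ce^{-\sqrt m})$.

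If a zero $\lambda$ is crossed, then $Z=\lambda\Psi_\beta(t,\xi)$ and the residue is $\lambda^{Am}Q(t,\xi)$, where $|\lambda|^{Am}=e^{-A\varphi_\beta}$. This always happens when $\rho_\beta\le R$, which proves the first claim.

By Lemma 2, the derivatives of the residue in a chart $\gamma$ with $\rho_\gamma\le3$ are $\preceq(1+\rho_\beta)^Ce^{-c\rho_\beta^2}$ when $\rho_\beta\le m^{1/6}$. Otherwise they are $O(m^{-\infty})$. Since $\rho_\beta\le\sqrt m$, the second claim follows. $\square$

## 3. A curve of bounded geometry

From now on $\beta$ and $\gamma$ run through a maximal $m^{-1/2}$-separated subset of $\mathbb P^{N-1}$, and $M:=4N$. The sets $\{\rho_\beta\le1\}$ cover $X$. For $R\ge1$ there are $O(R^{2N-2})$ indices with $\rho_\beta(x)\le R$, so
$$\sum_\beta(1+\rho_\beta)^{-2N}\preceq1.\tag{3.1}$$

Let $X_\beta:=\{\rho_\beta\le2\}$. Pull back from the base a partition of unity $\chi_\beta$, supported in $X_\beta$, with bounded derivatives in the charts. We give $X$ the Hermitian metric $\sum\chi_\beta(|dt|^2+|d\xi|^2)$, where each term is written in its own chart.

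For $P=(p_1,\dots,p_{N-1})$ define in each chart the vector field
$$\mathcal Lh:=\det\frac{\partial(h,p_1,\dots,p_{N-1})}{\partial(t,\xi)}.$$
It is tangent to $\{P=0\}$, and $\mathcal Lt=\det\partial_\xi P$.

The next lemma is a version of the estimated transversality of Donaldson [9] and Auroux [3]. We derive it from the Lovász local lemma [1, Chapter 5]. That lemma says that if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $r$ of the others, and $ep(r+1)\le1$, then with positive probability none occurs.

**Lemma 4.** *For large $m$ there are forms $p_0,p_1,\dots,p_{N-1}$ of degree $m$, with $|p_j|_k\le C_k$ on $X$ for every $k$, such that in each chart $\beta$*
$$|P|+|p_0|+|\mathcal Lp_0|\ge c,\qquad |P|+|\mathcal Lt|+|\mathcal L^2t|\ge c\qquad\text{on }X_\beta,\tag{3.2}$$
$$|P|+|p_0\,\mathcal Lt|\ge c\qquad\text{on }X_\beta\cap\partial K.\tag{3.3}$$

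**Proof.** In the space of $2$-jets of $(p_0,P)$ consider the algebraic sets
$$\Sigma:=\{P=0,\ p_0=\mathcal Lp_0=0\}\cup\{P=0,\ \mathcal Lt=\mathcal L^2t=0\},\qquad\Sigma':=\{P=0,\ p_0\mathcal Lt=0\}.$$
They have complex codimension $N+1$ and $N$, respectively. For the second part of $\Sigma$, note that the determinant $\mathcal Lt$ is irreducible and that $\mathcal L^2t$ does not vanish identically on its zero set, as $P=(t-\xi_1^2,\xi_2,\dots,\xi_{N-1})$ shows. Inside a bounded set, the $\delta$-neighbourhoods of $\Sigma$ and $\Sigma'$ therefore have volumes $O(\delta^{2N+2})$ and $O(\delta^{2N})$ (see [17]).

Let
$$(p_0,P):=\sum_\gamma\Phi_{\gamma,m}[Q_\gamma],$$
where the $Q_\gamma$ are $\mathbb C^N$-valued polynomials of degree at most $2$ with independent coefficients uniformly distributed in $\mathbb D$. By (2.4) and (3.1), this sum and all its subsums have bounded derivatives.

Given $R$, put $\delta=R^{-2N}$, and let $T_\beta$ be the subsum over $\sqrt m\,d(\gamma,\beta)\le R$. On $X_\beta$ the omitted terms have $2$-jet $O(R^{-2N-2})$. Call $\beta$ *bad* if the $2$-jet of $T_\beta$ comes within $2\delta$ of $\Sigma$ on $X_\beta$, or within $2\delta$ of $\Sigma'$ on $X_\beta\cap\partial K$.

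At a fixed point, this jet is, up to $O(m^{-\infty})$, the jet of $Q_\beta$ plus an independent bounded vector. The jet of $Q_\beta$ has bounded density. The two sets of points have $\delta$-nets with $O(\delta^{-2N})$ and $O(\delta^{1-2N})$ elements. Hence, for $m$ large in terms of $R$, the index $\beta$ is bad with probability at most $C\delta$, where $C$ does not depend on $R$.

Each of these events depends on $O(R^{2N-2})$ others. For a large fixed $R$, the local lemma gives a choice with no bad index. The jets of $(p_0,P)$ then stay in a bounded set, at distance at least $\delta$ from $\Sigma$ and, on $\partial K$, from $\Sigma'$. Compactness gives (3.2) and (3.3). $\square$

Put
$$\Gamma:=\{x\in X:P(x)=0\}.$$
By (3.2), $|\mathcal L|\ge c$ wherever $|P|$ is small. By (3.3), $|\mathcal Lt|\ge c$ at such points near $\partial K$, and $\partial K$ is given by $\log|t|=\varphi_\beta/m$.

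The implicit function theorem shows that $\Gamma$ is a compact bordered Riemann surface of *bounded geometry*. This means that its curvature, the geodesic curvature of $\partial\Gamma$ and all their derivatives are bounded, and that the interior and normal injectivity radii are bounded below, uniformly in $m$. The area of $\Gamma\cap X_\beta$ is bounded too.

The same theorem gives
$$\operatorname{dist}(x,\Gamma)\preceq\|P(x)\|\qquad\text{if }x\in X\text{ and }\|P(x)\|\le c.\tag{3.4}$$
Near $\partial K$ one solves for $\xi$ with $te^{-\varphi_\beta/m}$ fixed, so as to remain in $X$.

## 4. A section without zeros

**Lemma 5.** *There is a function $\eta$ on $\Gamma$, bounded together with its derivatives, whose Laplacian satisfies $\Delta\eta\ge c$.*

**Proof.** On $X_\beta$ we have $e^{-2V}=|t|^2+O(1/m)$, with derivatives. Hence $\kappa:=\Delta(e^{-2V}|_\Gamma)$ satisfies $\kappa\ge c|\mathcal Lt|^2-C/m$.

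Let $Y:=\{\kappa\le\kappa_0\}$ with a small $\kappa_0>0$. At a point of $Y$ the quantity $|\mathcal Lt|$ is small. By Lemma 4, the point is then a fixed distance from $\partial\Gamma$, and $|\mathcal L^2t|\ge c$ there. Let $\tau$ be the local parameter centred at this point with $\mathcal L=d/d\tau$. If we fix first a small $r$ and then $\kappa_0$, Taylor's formula gives $\kappa>\kappa_0$ for $r\le|\tau|\le2r$.

Cover $Y$ by discs $|\tau|<r$ of this kind whose doubles have bounded overlap. For each disc take a function equal to $|\tau|^2$ on it and supported in its double, and let $\eta_0$ be their sum. None of the annuli meets $Y$. Therefore $\Delta\eta_0\ge c$ on $Y$, while $\Delta\eta_0\ge-C$ everywhere. For large $m$, the function $\eta:=\eta_0+(C+1)\kappa_0^{-1}e^{-2V}$ has the required properties. $\square$

In particular, every component of $\Gamma$ has boundary.

In normal coordinates along $\partial\Gamma$, extend the metric and $\eta$ across the boundary by a bounded reflection operator. This attaches to $\Gamma$ an abstract collar of a small fixed width $3r_0$. We obtain an open Riemann surface $\widetilde\Gamma$ of bounded curvature on which $\eta$ is bounded and $\Delta\eta\ge c$.

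Each point within $2r_0$ of $\Gamma$ is the centre of a conformal disc $|\tau|<1$, of diameter less than $r_0/2$, in which the metric is comparable to $|d\tau|$. We call these discs *standard*.

**Lemma 6.** *There is a linear operator $T$ on bounded $(0,1)$-forms on $\Gamma$ such that $\bar\partial T\alpha=\alpha$ and*
$$|T\alpha(x)|\preceq\sum_\beta(1+\rho_\beta(x))^{-M}\sup_{\Gamma\cap X_\beta}|\alpha|,\qquad x\in\Gamma.\tag{4.1}$$
*The local $C^{1/2}$-norm of $T\alpha$ at $x$ obeys the same bound.*

**Proof.** We use Hörmander's theorem in the following form [8, Chapter VIII, §6]. On an open Riemann surface with Gaussian curvature $\mathcal K$, if $\Delta\psi+2\mathcal K\ge1$, then $\bar\partial h=\alpha$ has a solution with
$$\int|h|^2e^{-\psi}\le C\int|\alpha|^2e^{-\psi},$$
where $C$ is absolute.

By Lemma 2, the derivatives of positive order of $\log(1+\rho_\beta^2)$ are bounded. Extend this function to $\widetilde\Gamma$ by reflection. For a large fixed $C'$, the theorem applies to $\psi=C'\eta-M\log(1+\rho_\beta^2)$.

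Let $h^{(\beta)}$ be the solution of least norm for the form $\chi_\beta\alpha$, extended by zero to the collar. It depends linearly on $\alpha$. Its $L^2$-norm on the standard disc at $x\in\Gamma$ is $\preceq(1+\rho_\beta(x))^{-M}\sup|\chi_\beta\alpha|$. The Cauchy–Green formula gives the same bound for its $C^{1/2}$-norm on half that disc. Put $T\alpha:=\sum_\beta h^{(\beta)}$. $\square$

**Lemma 7.** *There is a section $\sigma$ of $\mathcal O(m)|_\Gamma$, holomorphic in the interior and uniformly Hölder in the charts, with $\|\sigma\|\asymp1$.*

**Proof.** By Lemma 4, the zeros of $p_0$ on $\Gamma$ are simple, uniformly separated, and a fixed distance from $\partial\Gamma$. Moreover, $\|p_0\|$ is comparable to the minimum of $1$ and the distance to these zeros. We push each zero into the collar, using the classical construction of a smooth function with a given divisor.

Let $x_0$ be a zero. Given $x_j$, take the standard disc at $x_j$. The mean of $\eta$ over $|\tau|=1/4$ exceeds $\eta(x_j)$ by a fixed amount. Choose on this circle a point $x_{j+1}$, with parameter $\tau_j$, such that $\eta(x_{j+1})\ge\eta(x_j)+c$. Since $\eta$ is bounded, after a bounded number $J$ of steps we reach a point $x_J$ farther than $r_0$ from $\Gamma$, and we stop.

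Let $\chi$ be a fixed cut-off function in $\mathbb D$, equal to $1$ for $|\tau|\le1/2$. In the disc at $x_j$ put
$$v_j:=1-\frac{\tau_j}\tau\quad(|\tau|\le\tfrac12),\qquad v_j:=\exp\Big(\chi(\tau)\log\Big(1-\frac{\tau_j}\tau\Big)\Big)\quad(|\tau|\ge\tfrac12),$$
and let $v_j=1$ elsewhere. Then $v_j$ has a pole at $x_j$ and a zero at $x_{j+1}$. In the product $v_0\cdots v_{J-1}$ only the pole at $x_0$ and the zero at $x_J$ remain.

Multiply $p_0$ by these products for all zeros $x_0$. Each chain has bounded length, so only boundedly many factors differ from $1$ at any point. We obtain a uniformly Lipschitz section $\tilde\sigma$ on $\Gamma$ with $\|\tilde\sigma\|\asymp1$, for which $\alpha:=\bar\partial\tilde\sigma/\tilde\sigma$ is bounded. By (4.1) and (3.1), $\sigma:=\tilde\sigma e^{-T\alpha}$ is the required section. $\square$

We also need an approximate holomorphic partition of unity with very fast decay. On $\Gamma$ put
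$$e_\beta:=\chi_\beta-T\bar\partial\chi_\beta,\qquad h_\beta:=\rho_\beta^2-T\bar\partial\rho_\beta^2.$$
These functions are holomorphic, and $\sum e_\beta=1$. Since $|\bar\partial\rho_\beta^2|\preceq1+\rho_\beta$, (4.1) gives
$$|e_\beta|\preceq(1+\rho_\beta)^{-M},\qquad|h_\beta-\rho_\beta^2|\preceq1+\rho_\beta.$$
Hence $\operatorname{Re}h_\beta^2\ge\frac12\rho_\beta^4-C$, and $|1-e^{-\varepsilon h_\beta^2}|\preceq\varepsilon(1+\rho_\beta)^4$ for $0<\varepsilon<1$. As $M-4\ge2N$, (3.1) allows us to fix $\varepsilon$ so that $g_\beta:=e_\beta e^{-\varepsilon h_\beta^2}$ satisfy
$$\Big|\sum_\beta g_\beta-1\Big|\le\frac14,\qquad|g_\beta|\preceq e^{-c\rho_\beta^4}\qquad\text{on }\Gamma.\tag{4.2}$$

## 5. Approximation on the curve and proofs of the theorems

**Lemma 8.** *There is $A=A(K)\in\mathbb N$ with the following property. For every $\delta>0$ there is a finite set $\mathcal Q$ of polynomials such that, for all large $m$ and every $\beta$, some $Q\in\mathcal Q$ satisfies*
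$$\|\Phi_{\beta,Am}[Q]-g_\beta\sigma^A\|\le\delta(1+\rho_\beta)^{-M}\qquad\text{on }\partial\Gamma.\tag{5.1}$$

**Proof.** Let $c_0,C_0$ be the lower and upper constants for $\varphi_\beta$ in (2.3). Put $C_1:=2(N-1)C_0$, and fix $A$ with $Ac_0\ge2C_1+1$.

Enumerate the polynomials with coefficients in $\mathbb Q(i)$. If the claim fails, there are $m_k\to\infty$ and $\beta_k$ for which none of the first $k$ polynomials satisfies (5.1). We pass to a limit in the charts $\beta_k$; compare [14].

Along a subsequence, $\varphi_{\beta_k}$ and $P\circ\Psi_{\beta_k}$ converge with all derivatives on compact subsets of $\overline{\mathbb D}\times\mathbb C^{N-1}$. Call the limits $\varphi$ and, again, $P$. They satisfy
$$c_0|\xi|^2\le\varphi\le C_0|\xi|^2,\qquad|P|\preceq e^{C_0|\xi|^2}.$$

By Lemma 4, the curves converge to the smooth bordered curve $\Gamma_\infty=\{P=0\}$, whose boundary lies over $|t|=1$. Transferring Lemma 4 to these charts by Lemma 2(b), we find
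$$|\mathcal L|\ge c(1+|\xi|)^{-C}\ \text{ on }\Gamma_\infty,\qquad|\mathcal Lt|\ge c(1+|\xi|)^{-C}\ \text{ on }\partial\Gamma_\infty.\tag{5.2}$$
For the second bound we use that $\partial t'/\partial\xi=0$ in the limit. In the same way, the area of $\Gamma_\infty\cap\{|\xi|\le R\}$ grows at most polynomially in $R$, and so does the number of its points over any $t$ with $|t|=1$.

By the Hölder bounds we may also assume that the local expressions of $g_{\beta_k}\sigma^A$ converge. The limit $u$ is continuous on $\Gamma_\infty$ and holomorphic in the interior. By (4.2), $|u|\preceq e^{-c|\xi|^4}$.

We extend $u$ from $\partial\Gamma_\infty$ by the Lagrange–Kronecker interpolation formula. Write
$$P(t,\xi)-P(t,w)=H(t,\xi,w)(\xi-w),\qquad H:=\int_0^1\partial_\xi P(t,w+s(\xi-w))\,ds.$$
Cauchy's estimates give $|\det H|\preceq e^{C_1(|\xi|^2+|w|^2)}$. For $|t|=1$ put
$$G(t,\xi):=\sum_{w:\,P(t,w)=0}u(t,w)\,\frac{\det H(t,\xi,w)}{\mathcal Lt(t,w)}.$$
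The series converges locally uniformly. Thus $G$ is continuous, entire in $\xi$, and $|G|\preceq e^{C_1|\xi|^2}$.

If $\xi\ne w$ are both zeros of $P(t,\cdot)$, then $\det H=0$. If $\xi=w$, then $\det H=\mathcal Lt$. Hence $G=u$ on $\partial\Gamma_\infty$.

The form $\omega=dt/\mathcal Lt$ is dual to $\mathcal L$. It is therefore holomorphic on all of $\Gamma_\infty$, including the branch points of $t$, and by (5.2) it has polynomial growth. Apply Stokes' theorem with a cut-off at $|w|\asymp R$ and let $R\to\infty$. By the decay of $u$,
$$\int_{|t|=1}G(t,\xi)\,t^j\,dt=\int_{\partial\Gamma_\infty}t^ju\,\det H(t,\xi,\cdot)\,\omega=0,\qquad j\ge0.$$
So $G(\cdot,\xi)$ extends holomorphically to $\mathbb D$.

It follows that the Fejér means of $G$ with respect to the rotations $(t,\xi)\mapsto(e^{i\theta}t,e^{i\theta}\xi)$ are polynomials in $(t,\xi)$. They converge to $G$ in the norm $\sup|G|e^{-2C_1|\xi|^2}$. By the choice of $A$, for any $\delta'>0$ there is a polynomial $Q$ with coefficients in $\mathbb Q(i)$ such that
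$$|Q-u|\,e^{-A\varphi}\le\delta'e^{-|\xi|^2}\qquad\text{on }\partial\Gamma_\infty.$$

Fix such a $Q$ with $\delta'$ small compared with $\delta$. By (2.4) with $l=M+1$ and by (4.2), inequality (5.1) holds where $\rho_{\beta_k}\ge R$, for some $R$ independent of $k$. Where $\rho_{\beta_k}\le R$, it holds for large $k$ by the convergence and the first part of (2.4). This contradicts the choice of $m_k$ and $\beta_k$. $\square$

**Proof of Theorem 2.** Let $n=Am$. By Lemma 7 and (3.1), we can fix $\delta$ so that
$$\delta\sum_\beta(1+\rho_\beta)^{-M}\le\tfrac14\|\sigma\|^A\qquad\text{on }\Gamma.$$
Choose $Q_\beta\in\mathcal Q$ by Lemma 8 and put
$$q:=\sum_\beta\Phi_{\beta,n}[Q_\beta].$$
Since $\mathcal Q$ is finite, Lemma 3 gives $|q|_1\preceq1$ on $X$.

By (4.2) and (5.1), $|q/\sigma^A-1|\le1/2$ on $\partial\Gamma$. The function $q/\sigma^A$ is holomorphic on $\Gamma$, and every component of $\Gamma$ has boundary. So the same inequality holds on all of $\Gamma$, and $\|q\|\ge c$ there.

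By (3.4) and the derivative bound for $q$, we have $\|q\|\ge c/2$ wherever $\|P\|$ is below a fixed small constant. Therefore
$$F:=(p_1^A,\dots,p_{N-1}^A,q)$$
satisfies $\|F\|\asymp1$ on $X$. Since $X$ contains the hyperplane at infinity, $F$ is regular of degree $n$. Dividing it by a constant gives (1.4). $\square$

**Proof of Theorem 1.** By (1.4) and the maximum principle, $|F_n|\le1$ on $K$. Also $|F_n|>1$ where $nV>\log(1/c_3)$. This gives the upper bound for large multiples of $A$. It extends to all $n$, since $s_n(K)$ is finite and nonincreasing.

For the lower bound it suffices to show that (1.1), for a regular map of degree $\nu$, forces $\nu s\ge c$. Suppose instead that $\nu s\to0$ along a sequence of such maps. By (1.1), $V-s\le V_{\Lambda(F)}\le V$. Hence, by (1.2),
$$0\le\nu V-\log|F|\le\nu s\qquad\text{on }\{V>s\}.\tag{5.3}$$

By Lemma 1 there are a point $z^0$ with $V(z^0)>1$ and a complex line $z^0+\mathbb Ce$ on which $V$ has a nondegenerate minimum at $z^0$. If $|e|$ is small, the functions
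$$v_\nu(\zeta):=\nu\big(V(z^0+\nu^{-1/2}\zeta e)-V(z^0)\big)$$
are bounded in $C^3(\mathbb D)$ and satisfy $\Delta v_\nu\ge c$.

By (5.3), the maps $e^{-\nu V(z^0)}F(z^0+\nu^{-1/2}\zeta e)$ are uniformly bounded on $\mathbb D$. Passing to a subsequence, we obtain a function $v$ with $\Delta v\ge c$ and holomorphic functions $u_1,\dots,u_N$ with $v=\max_j\log|u_j|$. One of the closed sets $\{v=\log|u_j|\}$ has interior points, and there $v$ is harmonic. This is a contradiction. $\square$

**Proof of the Corollary.** Let $K$ contain the closed polydisc of radius $r$ about $0$, and put $f:=rF_n$. Then $f(K)\subset K$, so every point of $K$ has a bounded orbit.

Since $V(w)\ge\log|w|-C$, (1.4) gives $V(f(z))\ge nV(z)-C'$ outside $K$. Thus the orbit of every point with $V(z)>C'/(n-1)$ tends to infinity. $\square$
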